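\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,stmaryrd}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\repname}{}
\newtheorem*{repinner}{\repname}
\newenvironment{restate}[1]{\renewcommand{\repname}{Theorem \ref{#1}}\begin{repinner}}{\end{repinner}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\uE}{\underline{E}}
\newcommand{\kdef}{\operatorname{k^{def}}}
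\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\colim}{colim}

\title{The spectrum for nilpotent complex $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $q$-nilpotent $K$-theories of Adem, G\'omez, Lind and Tillmann are represented by spaces $B(q,U)$ which filter $BU$. Gritschacher identified the ring spectrum for $q=2$. For every $q\geq 3$ we determine the ring spectrum after inverting the Bott element, and its homotopy ring modulo torsion. Neither depends on $q$. The colimit over $q$ is determined completely, and we obtain $\colim_q B(q,U)\simeq BU\times\prod_{n\geq 2}K(\Q^{n-1},2n)$, with an analogue for the other classical groups. No finite stage reaches the colimit: each step of the filtration adds infinitely many torsion classes to $\pi_2$.
\end{abstract}

\tableofcontents

\section{Introduction and results}

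Let $F_k$ be the free group of rank $k$, and write $\Gamma^1\supset\Gamma^2\supset\cdots$ for the lower central series of a group. The $k$-tuples in a topological group $G$ which generate a subgroup of nilpotency class less than $q$ form the space $\Hom(F_k/\Gamma^q,G)\subset G^k$. Adem, Cohen and Torres-Giese \cite{ACT} used these spaces to filter the bar construction of $G$.

\begin{definition}
For $q\geq 2$ let $B(q,G):=|k\mapsto \Hom(F_k/\Gamma^q,G)|$, and let $B(\infty,G):=\colim_q B(q,G)$. The homotopy fibre of $B(q,G)\to BG$ is denoted by $E(q,G)$.
\end{definition}

The first term $B(2,G)=B_{\mathrm{com}}G$ is the classifying space for commutativity \cite{AG}. For $G=U$, $SU$, $O$, $SO$ and $Sp$, Adem, G\'omez, Lind and Tillmann \cite[Thms.~4.1 and 4.2]{AGLT} proved that this is a filtration by infinite loop spaces and that $B(q,G)\to BG$ has an infinite loop section. They call the theory represented by $B(q,U)$ \emph{$q$-nilpotent $K$-theory}. Deformation $K$-theory refines the unitary filtration to a sequence of commutative $ku$-algebras
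\[
E_2\to E_3\to\cdots\to E_\infty=\colim_q E_q\to F
\]
with $\Omega^\infty E_q\simeq \Z\times B(q,U)\sslash U$ and $\Omega^\infty F\simeq\Z\times BU\sslash U$. Here $\sslash$ denotes homotopy orbits, and $U$ acts by conjugation. The two ends of this sequence are known. Let $u\in\pi_2(ku)$ be the Bott element.

\begin{theorem}[Gritschacher {\cite[\S\S2--3]{Gr}}]\label{thm:known}
There is an equivalence of commutative $ku$-algebras $E_2\simeq ku\wedge BU(1)_+$. If $x\in\pi_2(E_2)$ is the class of the bottom cell of $BU(1)$, then $\pi_*(E_2)$ is the subring of $\Q[u,x]$ with $\Z[u]$-basis
\[
x(x-u)\cdots(x-(n-1)u)/n!\,,\qquad n\geq 0\,.
\]
It maps onto $\pi_*(F)=\Z[u,x]/(x^2-ux)$.
\end{theorem}

Gritschacher and Hausmann \cite{GH} later made this result $C_2$-equivariant and so determined $B(2,O)$, and Okay \cite{Ok} treated commuting matrices of a given exponent. All of these rest on simultaneous diagonalisation, which is unavailable for $q\geq 3$. The closest results known to us in that range are unstable. Bergeron and Silberman \cite{BS} showed that for compact $G$ the identity component of $\Hom(F_k/\Gamma^q,G)$ does not depend on $q$. Antol\'in Camarena and Villarreal \cite{AV} described the other components for $SU(2)$, $SO(3)$ and $U(2)$, and proved that $B(2,SU(2))\to B(q,SU(2))$ is a homology isomorphism away from $2$.

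Our first result extends Theorem \ref{thm:known} along the filtration. Consider the ring
\[
\Lambda:=\Z[u,x]+x(u-x)\,\Q[u,x]\;\subset\;\Q[u,x]\,.
\]

\begin{restate}{thm:main}
There is an equivalence of commutative $ku$-algebras
\[
E_\infty\simeq F\times_{F_\Q}(ku\wedge BU(1)_+)_\Q\,,
\]
and $\pi_*(E_\infty)\cong\Lambda$. For every $q\geq 3$ the map $\pi_*(E_q)\to\pi_*(E_\infty)$ is surjective, and its kernel is the torsion subgroup.
\end{restate}

In particular, for $q\geq 3$ and $n\geq1$ the group $\pi_{2n}(B(q,U))$ is $\Z\oplus\Q^{n-1}$ modulo torsion, whereas $\pi_{2n}(B(2,U))=\Z^n$. For the periodic theories the answer is complete for all $q$.

\begin{restate}{thm:periodic}
For every $q\geq 3$ the map $E_q[u^{-1}]\to E_\infty[u^{-1}]$ is an equivalence of commutative $KU$-algebras. Their homotopy is concentrated in even degrees and, with $w=x/u$,
\[
\pi_0(E_q[u^{-1}])\cong\{f\in\Q[w]\mid f(0),f(1)\in\Z\}\,.
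\]
\end{restate}

For $q=2$ one has instead the ring of polynomials with $f(\Z)\subset\Z$. These theorems suggest that $E_q\to E_\infty$ might be an equivalence for $q\geq 3$, or at least for large $q$. This is false.

\begin{restate}{thm:torsion}
For $3\leq q<\infty$ the cokernel of $\pi_2(B(q-1,U))\to\pi_2(B(q,U))$ surjects onto $\bigoplus_{s\geq 1}\Z/2$. Moreover,
\[
\pi_2(B(3,U))\cong\Z\oplus\bigoplus_{p\ \mathrm{prime}}\ \bigoplus_{r\geq 1}\Z/p\,.
\]
\end{restate}

Apart from this, we do not compute the torsion in $\pi_*(E_q)$ for finite $q\geq 3$. The first two theorems show that every torsion class is killed by a power of $u$ and dies at a later stage of the filtration.

The identification of the colimit works for all the classical groups.

\begin{restate}{thm:spaces}
For $G=U$, $SU$, $O$, $SO$ and $Sp$ the map $B(\infty,G)\to BG$ is a mod $p$ equivalence for every prime $p$, and $B(\infty,G)\simeq BG\times E(2,G)_\Q$ as infinite loop spaces. In particular,
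\[
B(\infty,U)\simeq BU\times\prod_{n\geq 2}K(\Q^{n-1},2n)\,.
\]
\end{restate}

\paragraph{Outline.} Section \ref{sec:varieties} shows that, in any compact Lie group, nilpotent subgroups can be replaced by abelian subgroups rationally and by finite $p$-subgroups modulo $p$. Section \ref{sec:colimit} exploits the fact that finite $p$-groups are closed under wreath products and proves Theorem \ref{thm:spaces}. Theorems \ref{thm:main} and \ref{thm:periodic} are proved in Section \ref{sec:spectrum}, and Theorem \ref{thm:torsion} in Section \ref{sec:torsion}.

\section{Varieties of groups and their spectra}\label{sec:varieties}

Realisations and colimits are understood in the homotopy invariant sense. For $B(q,G)$ this makes no difference, because inclusions of compact semialgebraic sets are cofibrations. A \emph{mod $p$ equivalence} of spaces is an isomorphism on $\F_p$-homology. A mod $p$ equivalence of spectra is a map which becomes an equivalence after smashing with the mod $p$ Moore spectrum. Commutative ring spectra are $\mathbb{E}_\infty$-rings.

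\subsection{Comparing varieties}

A \emph{variety} $\cV$ is the class of all groups satisfying a given set of laws. We write $F_k^\cV$ for its free group of rank $k$ and put $B(\cV,G):=|k\mapsto\Hom(F_k^\cV,G)|$. A \emph{chain} is an increasing sequence $\cC=(\cV_i)_i$ of varieties. Every construction on varieties is extended to chains by taking the colimit over $i$, and a variety is regarded as a constant chain.

Let $\cN_q$ be the variety of nilpotent groups of class less than $q$. Given a prime $p$, let $\cN_{q,s}\subset\cN_q$ consist of the groups of exponent dividing $p^s$. Its finitely generated members, and its compact Lie groups, are finite $p$-groups. We shall use the chains
\[
\cN_\infty:=(\cN_q)_q\,,\qquad \cP_q:=(\cN_{q,s})_s\,,\qquad \cP_\infty:=(\cN_{s,s})_s\,.
\]

\begin{lemma}\label{lem:finite}
Let $\cV$ be a variety and $G$ a compact Lie group. There is a finite disjoint union $X$ of orbits $G/H_i$ such that a subgroup $K\leq G$ lies in $\cV$ if and only if $X^K\neq\emptyset$.
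\end{lemma}
\begin{proof}
Laws pass to closures and to limits in the Hausdorff metric. So we may restrict to closed subgroups, and those in $\cV$ form a compact space. By a theorem of Montgomery and Zippin \cite{MZ}, each closed subgroup $H$ has a neighbourhood in $G$ such that every subgroup contained in it is conjugate into $H$. By compactness, there are finitely many closed $H_i\in\cV$ such that every subgroup in $\cV$ is conjugate into one of them.
\end{proof}

We use two standard facts. The first is that a compact smooth $G$-manifold, such as a power of $X$, is a finite $G$-CW complex \cite{Il}. The second is \emph{proper descent} \cite[\S5.3]{De}: if $Y'\to Y$ is a continuous semialgebraic surjection of compact semialgebraic sets, then the map
\begin{equation}\label{eq:descent}
\big|\,m\mapsto Y'\times_Y\cdots\times_Y Y'\ \ (m+1\text{ factors})\,\big|\longrightarrow Y
\end{equation}
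is a homology isomorphism. (All terms are triangulable, so sheaf cohomology agrees with singular cohomology.) Descent takes the place of the homotopy colimit decompositions used in \cite{AG,OW}.

\begin{proposition}\label{prop:compare}
Let $\cC$ be a chain of subvarieties of $\cV$, and take homology with coefficients in a fixed field. If $B(\cC,H)\to BH$ is a homology isomorphism for every compact Lie group $H\in\cV$, then so is $B(\cC,G)\to B(\cV,G)$ for every compact Lie group $G$.
\end{proposition}
\begin{proof}
For a variety $\cW\subset\cV$ and a finite $G$-CW complex $Y$ put
\[
B(\cW;Y):=\big|\,k\mapsto\{(\rho,y)\in\Hom(F_k^\cW,G)\times Y\mid \rho\text{ fixes }y\}\,\big|\,.
\]
Then $B(\cW;G/H)=G\times_HB(\cW,H)$, and attaching a cell $G/H\times D^n$ to $Y$ attaches $B(\cW;G/H)\times D^n$ to $B(\cW;Y)$. The Serre spectral sequence over $G/H$ and induction on cells show that $B(\cC;Y)\to B(\cV;Y)$ is a homology isomorphism whenever the isotropy groups of $Y$ lie in $\cV$. This applies to $Y=X^{m+1}$, where $X$ is given by Lemma \ref{lem:finite} for $\cV$. Finally, $|m\mapsto B(\cW;X^{m+1})|\to B(\cW,G)$ is a homology isomorphism for every $\cW\subset\cV$, by (\ref{eq:descent}) applied in each degree $k$.
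\end{proof}

\begin{corollary}\label{cor:compare}
Let $G$ be a compact Lie group and $2\leq q\leq\infty$. Then $B(2,G)\to B(q,G)$ is a rational homology isomorphism, and $B(\cP_q,G)\to B(q,G)$ is a mod $p$ equivalence.
\end{corollary}
\begin{proof}
We may assume that $q<\infty$ and, by Proposition \ref{prop:compare}, that $G\in\cN_q$. The identity component $T$ is then a torus. It is central, because $G$ acts on its Lie algebra by transformations which are both unipotent and orthogonal.

The space $B(2,G)$ is the union of the spaces $BA$ over the finitely many abelian subgroups $A\supset T$, and these subgroups are closed under intersection. The maps $BT\to BA$ and $BT\to BG$ are rational homology isomorphisms. The first claim follows by Mayer--Vietoris.

The elements of $p$-power order form a subgroup $G_p$, which we make discrete. Only finitely many of them have a given order, so $B(\cP_q,G)=BG_p$. As $T$ is central and divisible, $G_p$ is a central extension of the Sylow $p$-subgroup of the nilpotent group $\pi_0(G)$ by $T_p\cong(\Z/p^\infty)^{\dim T}$. Since $BT_p\to BT$ is a mod $p$ equivalence, so is $BG_p\to BG$, by the Serre spectral sequence.
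\end{proof}

\subsection{The spectra $E_\cC$}

Let $(G_n)_{n\geq0}$ be one of the sequences $U(n)$, $SU(2n)$, $O(n)$, $SO(2n)$, $Sp(n)$, and let $G$ be its colimit. Block sum makes the action groupoid $\coprod_n G_n\ltimes\Hom(F_k^\cV,G_n)$ a permutative topological category. (The even ranks ensure that the block permutations lie in the group.)

\begin{definition}
Let $E_\cV$ be the realisation over $k$ of the $K$-theory spectra \cite{Se} of these categories. We write $E_q:=E_{\cN_q}$, and $F$ for the spectrum of the variety of all groups.
\end{definition}

For $G=U$ we have $E_\cV=|\kdef(F_\bullet^\cV)|$, where $\kdef$ is unitary deformation $K$-theory. The tensor product makes this a commutative $ku$-algebra \cite{La}, and $E_2$ and $F$ are the spectra of \cite{Gr}.

Segal's construction commutes with realisations and sequential colimits. Thus $E_\cC$ is the spectrum of the monoid $\coprod_nB(\cC,G_n)\sslash G_n$. In particular $\pi_0(E_\cC)=\Z$, and the group completion theorem \cite{MS} gives a homology isomorphism
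\begin{equation}\label{eq:completion}
B(\cC,G)\sslash G\longrightarrow\Omega_0^\infty E_\cC\,.
\end{equation}
For $G=U$ and $\cC=\cN_q$ this is an equivalence, since $B(q,U)$ is simply connected. A map of connected spectra is a rational or mod $p$ equivalence exactly when its infinite loop map is. Hence Corollary \ref{cor:compare} gives:

\begin{corollary}\label{cor:spectra}
For $2\leq q\leq\infty$ the map $E_2\to E_q$ is a rational equivalence, and $E_{\cP_q}\to E_q$ is a mod $p$ equivalence.
\end{corollary}

\section{The homotopy type of $B(\infty,G)$}\label{sec:colimit}

We now show that $E_{\cP_\infty}\to F$ is a mod $p$ equivalence. That representations of finite $p$-groups might suffice for this was suggested by Carlsson's conjecture on representations of Galois groups \cite{Ca}. The proof is independent of that conjecture. It places $E_\cC$ in degree one of a simplicial spectrum, and recovers it from the realisation.

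\subsection{Flat bundles on bipartite graphs}

Let $Z$ and $S$ be non-empty finite sets and $H$ a compact Lie group. We view a matrix $a=(a_{zs})\in H^{Z\times S}$ as a flat $H$-bundle on the complete bipartite graph with vertex set $Z\sqcup S$, where $a_{zs}$ is the transport from $s$ to $z$. The gauge group $H^{Z\sqcup S}$ acts by $a_{zs}\mapsto g_za_{zs}g_s^{-1}$. Let $A_\cV(Z,S;H)\subset H^{Z\times S}$ consist of the bundles whose holonomy group lies in $\cV$. Equivalently, $a$ is gauge equivalent to a matrix whose entries generate a group in $\cV$. These spaces are contravariant in $Z$ and $S$.

If $H\in\cV$, then restriction to the vertices in $Z$ gives an equivalence
\begin{equation}\label{eq:vertices}
\big|\,k\mapsto A_\cV(Z,[k];H)\sslash H^{Z\sqcup[k]}\,\big|\simeq (BH)^Z\,,
\end{equation}
where $[k]=\{0,\dots,k\}$. To see this, write the homotopy orbits as a bar construction and use that $|k\mapsto Y^{[k]}|$ is contractible for every non-empty space $Y$.

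The action groupoids $\coprod_nG_n^{Z\sqcup S}\ltimes A_\cV(Z,S;G_n)$ are permutative under block sum. Let $K_\cV(Z,S)$ be their $K$-theory spectra, and put
\[
\Phi_\cV(Z):=|k\mapsto K_\cV(Z,[k])|\,.
\]
For $Z=[0]$ the graph is a tree, so $\Phi_\cV([0])$ does not depend on $\cV$. For $Z=[1]$ and $S=[k]$ put $b_s=a_{0s}a_{1s}^{-1}$. The map $a\mapsto(b_0b_1^{-1},\dots,b_{k-1}b_k^{-1})$ is simplicial in $k$, and identifies $\Hom(F_k^\cV,G_n)$ with the quotient by the free action of $G_n^{\{1\}\sqcup[k]}$. The gauge group at the vertex $0\in Z$ acts by conjugation. Therefore
\[
\Phi_\cC([1])\simeq E_\cC\,.
\]

Call a chain $(\cV_i)_i$ \emph{$p$-closed} if for each $i$ there is a $j$ such that $H\in\cV_i$ implies $H\wr C_p\in\cV_j$. The variety of all groups is $p$-closed, and so is $\cP_\infty$. Indeed, if $H\in\cN_{q,s}$, then $H\wr C_p$ has exponent dividing $p^{s+1}$. Its class is bounded in terms of $p$, $q$ and $s$, because the groups $(\Gamma^iH/\Gamma^{i+1}H)^p$ are modules over $\Z/p^s[C_p]$, whose augmentation ideal is nilpotent.

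\begin{lemma}\label{lem:shift}
Let $\cC$ be $p$-closed, and let $Z=Z_1\cup Z_2$ with $Z_1\cap Z_2=\{z_0\}$. Put $Z_0=\{z_0\}$, and let $r_i:Z\to Z$ fix $Z_i$ and send its complement to $z_0$. Then
\[
\mathrm{id}+r_0^*=r_1^*+r_2^*\qquad\text{on }\pi_*(\Phi_\cC(Z))\,.
\]
\end{lemma}
\begin{proof}
Let $\sigma\in G_{pn}$ be the cyclic block permutation for which
\[
\sigma^{-1}(g_1\oplus\cdots\oplus g_p)\sigma=g_p\oplus g_1\oplus\cdots\oplus g_{p-1}\,.
\]
For a function $\varepsilon:S\to\{0,1\}$ define
\[
T_\varepsilon(a)_{zs}:=\begin{cases}
a_{zs}\oplus a_{z_0s}^{\oplus(p-1)}\,,& z\in Z_1\,,\\[2pt]
\big(a_{zs}\oplus a_{z_0s}^{\oplus(p-1)}\big)\,\sigma^{\varepsilon(s)}\,,& z\notin Z_1\,.
\end{cases}
\]
Send a gauge transformation $g$ to the one with values $g_z\oplus g_{z_0}^{\oplus(p-1)}$ at $z$ and $g_s^{\oplus p}$ at $s$. Since $\sigma$ commutes with $g_s^{\oplus p}$, this makes $T_\varepsilon$ a continuous functor. Shuffling blocks makes it symmetric monoidal. If the entries of $a$ lie in $H$, then those of $T_\varepsilon(a)$ lie in $H\wr C_p$. So $T_\varepsilon$ induces compatible maps $K_{\cV_i}(Z,S)\to K_{\cV_j}(Z,S)$, and hence a self-map of $K_\cC(Z,S)$.

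The construction is strictly natural in the pair $(S,\varepsilon)$. Letting $\varepsilon$ run through the simplices $[k]\to[1]$ of $\Delta^1$, we obtain a simplicial homotopy between the maps $T_0$ and $T_1$ given by the constant functions.

Now $T_0=\mathrm{id}\oplus(r_0^*)^{\oplus(p-1)}$. The gauge transformation which is $\sigma^{-1}$ at the vertices in $Z\setminus Z_1$ and the identity elsewhere is a monoidal isomorphism
\[
T_1\cong r_1^*\oplus r_2^*\oplus(r_0^*)^{\oplus(p-2)}\,,
\]
natural in $S$. Thus $\mathrm{id}+(p-1)r_0^*=r_1^*+r_2^*+(p-2)r_0^*$ on $\pi_*(\Phi_\cC(Z))$.
\end{proof}

Write $|\Phi_\cC|$ for the realisation of the simplicial spectrum $m\mapsto\Phi_\cC([m])$.

\begin{corollary}\label{cor:cofibre}
For $p$-closed $\cC$ there is a cofibre sequence, natural in $\cC$,
\[
\Phi_\cC([0])\longrightarrow|\Phi_\cC|\longrightarrow\Sigma\big(E_\cC/\Phi_\cC([0])\big)\,.
\]
\end{corollary}
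\begin{proof}
For $m\geq 2$ apply Lemma \ref{lem:shift} to $[m]=\{0,1\}\cup\{1,\dots,m\}$. The maps $r_0$, $r_1$ and $r_2$ are monotone and not injective. So every element of $\pi_*(\Phi_\cC([m]))$ is a sum of degenerate elements. It follows that the quotients of the skeletal filtration are trivial in degrees $m\geq2$, and $|\Phi_\cC|$ agrees with its $1$-skeleton.
\end{proof}

\subsection{The realisation $|\Phi_\cC|$}

The spectrum $|\Phi_\cC|$ belongs to the monoid $\coprod_nW_\cC(G_n)$, where
\[
W_\cV(H):=\big|\,(m,k)\mapsto A_\cV([m],[k];H)\sslash H^{[m]\sqcup[k]}\,\big|\,.
\]
For a compact Lie group $H$ let $\uE_\cC H$ be the universal space for the family of closed subgroups lying in a member of $\cC$. This is an $H$-CW complex whose $K$-fixed points are contractible for $K$ in the family and empty for all other closed subgroups $K$.

\begin{lemma}\label{lem:orbit}
The spaces $W_\cC(H)$ and $\uE_\cC H/H$ have isomorphic homology.
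\end{lemma}
\begin{proof}
For a finite $H$-CW complex $Y$ consider the space of flat bundles equipped with a flat section of the associated $Y$-bundle,
\[
A(Z,S;Y):=\{(a,y)\in H^{Z\times S}\times Y^{Z\sqcup S}\mid a_{zs}y_s=y_z\text{ for all }z,s\}\,.
\]
Form $W(Y)$ from these spaces as above. The graph is connected, so a flat section takes values in a single orbit. This gives a natural map $W(Y)\to Y/H$.

For $Y=H/K$ the homotopy orbit space of $A(Z,S;Y)$ is $K^{Z\times S}\sslash K^{Z\sqcup S}$. So $W(H/K)\simeq|m\mapsto (BK)^{[m]}|$ by (\ref{eq:vertices}), and this is contractible. Induction on cells shows that $W(Y)\to Y/H$ is an equivalence for every $Y$.

Let $\cC=(\cV_i)_i$, and choose $X_1\subset X_2\subset\cdots$ with $X_i$ as in Lemma \ref{lem:finite} for $\cV_i$. The map $A(Z,S;X_i)\to A_{\cV_i}(Z,S;H)$ is onto, and its fibre powers are the spaces $A(Z,S;X_i^{l+1})$. By (\ref{eq:descent}) we obtain homology isomorphisms
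\[
W_{\cV_i}(H)\longleftarrow|l\mapsto W(X_i^{l+1})|\longrightarrow|l\mapsto X_i^{l+1}|/H\,,
\]
compatible in $i$. Its fixed points show that $\colim_i|l\mapsto X_i^{l+1}|$ is a model for $\uE_\cC H$.
\end{proof}

The next lemma is proved by a familiar method, compare \cite{JMO}. We use Oliver's transfer \cite{Ol}: for an $H$-CW complex $Y$ and a closed subgroup $N\leq H$, there is a map from the cohomology of $Y/N$ to that of $Y/H$ whose composite with the pullback is multiplication by the Euler characteristic $\chi(H/N)$.

\begin{lemma}\label{lem:acyclic}
For every compact Lie group $H$ the space $\uE_{\cP_\infty}H/H$ is $\F_p$-acyclic.
\end{lemma}
\begin{proof}
The family consists of the finite $p$-subgroups. Let $T$ be a maximal torus and let $N/T$ be a Sylow $p$-subgroup of $N_H(T)/T$. Then $\chi(H/N)$ is prime to $p$, so by the transfer we may assume that $H=N$.

Let $T_p\subset T$ be the $p$-power torsion. Since $T/T_p$ is uniquely $p$-divisible, it has a complement in $N/T_p$, and every finite $p$-subgroup of $N/T_p$ is conjugate into this complement. The preimage of the complement is an increasing union of finite $p$-groups $P_s$, defined for large $s$, with $P_sT=N$ and $P_s\cap T=T[p^s]$. Every finite $p$-subgroup of $N$ is conjugate into some $P_s$. Let $Y$ be the mapping telescope of the orbits $N/P_s$.

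Let $K\leq P_s$. We identify $N/P_s=T/T[p^s]$ with $T$ by the $p^s$-th power map. Then $K$ acts by conjugation, and $Y^K$ is the telescope of the $p$-th power map of $T^K$. The norm $T\to T^K$ has connected image and restricts to the $|K|$-th power on $T^K$. So $T^K$ is the product of a torus and a finite $p$-group, and $Y^K$ is $\F_p$-acyclic.

Thus $Y\to\uE_{\cP_\infty}N$ is a mod $p$ equivalence on the fixed points of every closed subgroup. The orbit space is the homotopy colimit of the fixed point spaces over the orbit category \cite{El}, so the map is also a mod $p$ equivalence on orbit spaces. But $Y/N$ is a half-line.
\end{proof}

\begin{proposition}\label{prop:converge}
The map $E_\infty\to F$ is a mod $p$ equivalence for every prime $p$.
\end{proposition}
\begin{proof}
Let $\cC$ be either $\cP_\infty$ or the variety of all groups. In both cases the spaces $W_\cC(G_n)$ are $\F_p$-acyclic, by Lemmas \ref{lem:orbit} and \ref{lem:acyclic}; in the second case $\uE_\cC G_n$ is a point. By the group completion theorem, the map between the two spectra $|\Phi_\cC|$ is a mod $p$ equivalence. The spectra $\Phi_\cC([0])$ agree, so Corollary \ref{cor:cofibre} shows that $E_{\cP_\infty}\to F$ is a mod $p$ equivalence. Now apply Corollary \ref{cor:spectra}.
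\end{proof}

\begin{theorem}\label{thm:spaces}
For $G=U$, $SU$, $O$, $SO$ and $Sp$ the map $B(\infty,G)\to BG$ is a mod $p$ equivalence for every prime $p$, and $B(\infty,G)\simeq BG\times E(2,G)_\Q$ as infinite loop spaces. In particular,
\[
B(\infty,U)\simeq BU\times\prod_{n\geq 2}K(\Q^{n-1},2n)\,.
\]
\end{theorem}
\begin{proof}
By Proposition \ref{prop:converge} and (\ref{eq:completion}), the pair $(BG,B(\infty,G))\sslash G$ has trivial $\F_p$-homology. The group $\pi_0(G)$ acts trivially on $H_*(BG,B(\infty,G);\F_p)$, because every class comes from some $G_n$, and the centraliser of $G_n$ meets all components of $G$. The lowest non-zero relative group would therefore survive in the Serre spectral sequence over $BG$. This proves the first claim.

The section of \cite{AGLT} for $q=2$ gives compatible splittings $B(q,G)\simeq BG\times E(q,G)$ for $2\leq q\leq\infty$. So $E(\infty,G)$ is a connected infinite loop space which is $\F_p$-acyclic for all $p$, and hence rational. By Corollary \ref{cor:compare} it is the rationalisation of $E(2,G)$. For $G=U$ its homotopy groups are read off from Theorem \ref{thm:known}.
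\end{proof}

\begin{remark}
The filtration by derived length converges integrally. Let $\mathcal S$ be the chain of varieties of soluble groups of bounded derived length. It is $p$-closed. The group $N$ in Lemma \ref{lem:acyclic} is soluble, so $\uE_{\mathcal S}H$ is $N$-equivariantly contractible. The transfer shows that $\uE_{\mathcal S}H/H$ is acyclic over $\Q$ and over every $\F_p$. The proof of Proposition \ref{prop:converge} then gives $E_{\mathcal S}\simeq F$, and so $B(\mathcal S,U)\simeq BU$.
\end{remark}

\section{The spectrum for nilpotent $K$-theory}\label{sec:spectrum}

From now on $G=U$.

\subsection{The homotopy ring}

The tensor product of flat bundles makes the spectra $\Phi_\cC(Z)$ commutative algebras over $\Phi_\cC([0])=ku$, compatibly with $\Phi_\cC([1])\simeq E_\cC$. Restriction to the vertex $0\in[1]$ is the augmentation $E_\cC\to ku$ which forgets the representation. Exchanging the two vertices defines an involution $\tau$ of $ku$-algebras, natural in $\cC$.

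By (\ref{eq:vertices}), a closed subgroup $H\leq U(n)$ of class less than $q$ gives a map
\[
g_H:\Sigma^\infty(BH\times BH)_+\longrightarrow E_q\,.
\]
For $H=U(1)$ and $n=1$ this is a ring map, which we call $g$. Let $b\in\pi_2(\Sigma^\infty BU(1)_+)$ be the class of the bottom cell. The second factor of $BU(1)\times BU(1)$ is the fibre of $B(2,U(1))\sslash U(1)\to BU(1)$, and the diagonal is the standard section. Hence, as in \cite[\S3]{Gr},
\[
g_*(1\times b)=x\,,\qquad g_*(b\times 1)=u-x\,,\qquad \tau_*(x)=u-x\,.
\]
Corollary \ref{cor:spectra} identifies $\pi_*(E_q)\otimes\Q$ with $\Q[u,x]$ for all $q$.

\begin{lemma}\label{lem:divisible}
For every $n\geq1$ there is a class in $\pi_4(E_3)$ with rational image $x(u-x)/n$.
\end{lemma}
\begin{proof}
Let $\zeta=e^{2\pi i/n}$. Let $H\leq U(n)$ be generated by the scalars, the matrix $\operatorname{diag}(1,\zeta,\dots,\zeta^{n-1})$ and the cyclic shift. Its identity component is $U(1)$ and its commutator subgroup is the central group $\mu_n$ of $n$-th roots of unity. So $H\in\cN_3$, and every character of $H$ has degree divisible by $n$ on $U(1)$.

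Since $H^2(BH;\Z)=\Hom(H,U(1))$, the image of $b$ in $H_2(BH;\Z)$ is divisible by $n$ modulo torsion. Homology classes of degree two are represented by oriented surfaces, which can be stably framed. Thus there is an $a\in\pi_2(\Sigma^\infty BH_+)$ with $a=b/n$ rationally.

The inclusion of the scalars is the $n$-fold block sum of the identity of $U(1)$, so $g_H$ restricts to $ng$. Rationally we obtain
\[
(g_H)_*(a\times a)=n^{-2}\cdot n\,g_*(b\times b)=x(u-x)/n\,.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
There is an equivalence of commutative $ku$-algebras
\[
E_\infty\simeq F\times_{F_\Q}(ku\wedge BU(1)_+)_\Q\,,
\]
and $\pi_*(E_\infty)\cong\Lambda$. For every $q\geq 3$ the map $\pi_*(E_q)\to\pi_*(E_\infty)$ is surjective, and its kernel is the torsion subgroup.
\end{theorem}
\begin{proof}
The fibre of $E_\infty\to F$ is rational by Proposition \ref{prop:converge}. So $E_\infty$ is the homotopy pullback of $F\to F_\Q\leftarrow(E_\infty)_\Q$, and $(E_\infty)_\Q\simeq(E_2)_\Q$ by Corollary \ref{cor:spectra}. By Theorem \ref{thm:known} and the Mayer--Vietoris sequence, $\pi_*(E_\infty)$ is the preimage of $\Z[u,x]/(x^2-ux)$ under the surjection $\Q[u,x]\to\Q[u,x]/(x^2-ux)$. This preimage is $\Lambda$.

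The ring $\Lambda$ is generated by $u$, $x$ and the elements $x(u-x)/n$, so surjectivity follows from Lemma \ref{lem:divisible}. The kernel is the torsion subgroup, because the map is a rational isomorphism and $\Lambda$ is torsion free.
\end{proof}

\subsection{Inverting the Bott element}

Fix a prime $p$. We call a map of $ku$-modules a \emph{local equivalence} if it becomes a mod $p$ equivalence after inverting $u$. Local equivalences are preserved by colimits and by relative smash products.

The following Eilenberg--Moore formula is a form of known results, see \cite{Ba,BCSY}. We include a proof of the case we need.

\begin{lemma}\label{lem:em}
For an extension $1\to K\to P\to Q\to1$ of finite $p$-groups, the natural map
\[
\kdef(P)\wedge_{\kdef(Q)}ku\longrightarrow\kdef(K)
\]
is a local equivalence.
\end{lemma}
\begin{proof}
Write $KU^Y$ for the spectrum of functions from $Y_+$ to $KU$. Passing from a representation to its associated bundle gives a natural map of commutative $ku$-algebras $\kdef(P)\to KU^{BP}$. We have $\pi_*(\kdef(P))=R(P)[u]$, where $R(P)$ is the representation ring. By Atiyah's theorem \cite{At}, $K^1(BP)=0$ and $K^0(BP)$ is obtained from $R(P)$ by $p$-completing the augmentation ideal. So this map is a local equivalence. It therefore suffices to show that
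\begin{equation}\label{eq:em}
KU^X\wedge_{KU^{BQ}}KU\longrightarrow KU^{X'}
\end{equation}
is a mod $p$ equivalence for every fibration $X'\to X\to BQ$.

Suppose first that $Q=C_p$, with generator $t$. For a space $Y$ over $BQ$ let $D(Y)$ be the cofibre of
\[
KU^X\wedge_{KU^{BQ}}KU^Y\longrightarrow KU^{X\times_{BQ}Y}\,.
\]
Let $Y$ be the circle bundle of the standard line bundle on $BQ$. Then $D(Y)=0$ by the Thom isomorphism. But $Y$ is the mapping torus of $t$ on $EQ$, so $D(Y)$ is the fibre of $1-t$ on $D(EQ)$. Hence $1-t$ is invertible on $\pi_*(D(EQ)/p)$. It is also nilpotent, since this is a $\Z/p^2[C_p]$-module. So $D(EQ)/p=0$, as required.

In general choose $Q'\lhd Q$ of index $p$, and let $X_1\to X$ be the corresponding cover. Applying the first case to $X\to BC_p$ and to $BQ\to BC_p$ gives a mod $p$ equivalence $KU^X\wedge_{KU^{BQ}}KU^{BQ'}\to KU^{X_1}$. Smashing with $KU$ over $KU^{BQ'}$ reduces (\ref{eq:em}) to the fibration $X_1\to BQ'$, and we conclude by induction on $|Q|$.
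\end{proof}

\begin{lemma}\label{lem:commutator}
Let $K^\bullet$ be a cosimplicial finite $p$-group of bounded derived length with $K^0=K^1=1$. Then the augmentation $|\kdef(K^\bullet)|\to ku$ is a local equivalence.
\end{lemma}
\begin{proof}
For a finite abelian group $K$ with character group $\widehat K$ there is a natural equivalence $ku\wedge\widehat K_+\simeq\kdef(K)$, compare \cite{Ok}. So for abelian $K^\bullet$ the realisation is $ku\wedge|\widehat K_\bullet|_+$. The simplicial abelian group $\widehat K_\bullet$ is a weak product of spaces $K(\pi,n)$ with $\pi$ finite and $n\geq2$. These have trivial reduced mod $p$ $K$-theory by Anderson and Hodgkin \cite{AH}. This settles the abelian case.

In general, apply Lemma \ref{lem:em} degreewise to the abelianisation of $K^\bullet$ and realise. Together with the abelian case, this shows that $|\kdef(K^\bullet)|\to|\kdef(\Gamma^2K^\bullet)|$ is a local equivalence. Now use induction on the derived length.
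\end{proof}

\begin{corollary}\label{cor:fibre}
For $2\leq q<\infty$ the augmentation $E_q\wedge_{E_2}ku\to ku$ is a local equivalence.
\end{corollary}
\begin{proof}
Let $P^k$ be the free group of rank $k$ in $\cN_{q,s}$. It is a finite $p$-group, its abelianisation is the free group in $\cN_{2,s}$, and $\Gamma^2P^k=1$ for $k\leq1$. By Lemmas \ref{lem:em} and \ref{lem:commutator}, both maps in
\[
E_{\cN_{q,s}}\wedge_{E_{\cN_{2,s}}}ku\longrightarrow|\kdef(\Gamma^2P^\bullet)|\longrightarrow ku
\]
are local equivalences. Pass to the colimit over $s$ and apply Corollary \ref{cor:spectra}.
\end{proof}

We need one more result. By \cite[Prop.~4.2]{MNN}, a commutative ring spectrum whose rationalisation is zero is $K(1)$-acyclic. If it is a $KU$-algebra, it is therefore zero modulo $p$.

\begin{theorem}\label{thm:periodic}
For every $q\geq 3$ the map $E_q[u^{-1}]\to E_\infty[u^{-1}]$ is an equivalence of commutative $KU$-algebras. Their homotopy is concentrated in even degrees and, with $w=x/u$,
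\[
\pi_0(E_q[u^{-1}])\cong\{f\in\Q[w]\mid f(0),f(1)\in\Z\}\,.
\]
\end{theorem}
\begin{proof}
Let $q<\infty$, and write $L_q=E_q[u^{-1}]$ and $L=F[u^{-1}]$. The map $L_q\to L_\infty$ is a rational equivalence. By Proposition \ref{prop:converge} it remains to show that $L_q\to L$ is a mod $p$ equivalence for every $p$. The homotopy ring is then $\Lambda[u^{-1}]$, which is as stated.

By Theorem \ref{thm:known}, $I:=\pi_0(L_2)$ is the ring of integer-valued polynomials in $w$. Mahler's theorem identifies $I/p$ with the ring of locally constant functions $\Z_p\to\F_p$. So the maximal ideals of $I$ containing $p$ are
\[
\mathfrak m_a=\{f\in I\mid f(a)\in p\Z_p\}\,,\qquad a\in\Z_p\,,
\]
and $(I/p)_{\mathfrak m_a}=\F_p$. As $L_q\to L$ is a map of $L_2$-modules, we may check the claim after localising at each $\mathfrak m_a$.

\emph{The cases $a=0,1$.} The augmentation $(L_2)_{\mathfrak m_0}\to KU_{(p)}$ is a mod $p$ equivalence. By Corollary \ref{cor:fibre}, the same then holds for $(L_q)_{\mathfrak m_0}=L_q\wedge_{L_2}(L_2)_{\mathfrak m_0}$. It also holds for $L_{\mathfrak m_0}$, since $\pi_0(L)=\Z[w]/(w^2-w)$. This settles $a=0$. The involution $\tau$ sends $w$ to $1-w$, and so settles $a=1$.

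\emph{The case $a\neq0,1$.} Let $j$ be the $p$-adic valuation of $a(1-a)$. Choose an element of $I$ which reduces to the characteristic function of $a+p^j\Z_p$, and let $e$ be its $j$-th power. Then
\[
v:=e\,w(1-w)/p^j
\]
is integer-valued, and $v\notin\mathfrak m_a$. By Lemma \ref{lem:divisible} there is a $z\in\pi_0(L_q)$ with rational image $w(1-w)/p^{j+1}$. Hence $t:=v-pez$ is a torsion element.

The commutative $KU$-algebra $L_q[t^{-1}]$ is rationally zero, and so it is zero modulo $p$. This means that $t$ acts locally nilpotently on $\pi_*(L_q/p)$. So does $p$, and therefore so does $v$. Thus $(L_q)_{\mathfrak m_a}$ is zero modulo $p$, and so is its module $L_{\mathfrak m_a}$.
\end{proof}

Since $u$ is not a zero divisor in $\Lambda$, Theorems \ref{thm:main} and \ref{thm:periodic} show that a class in $\pi_*(E_q)$ has finite order if and only if it is killed by a power of $u$.

\section{The nilpotent $K$-theory of $S^2$}\label{sec:torsion}

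Fix $3\leq q<\infty$, and put $c=q-1$ and $X_k=\Hom(F_k/\Gamma^q,U)$. Then $X_0$ is a point and $X_1=U$. The homology spectral sequence of $X_\bullet$ and the Hurewicz theorem give an exact sequence
\[
H_1(U)\longrightarrow\pi_2(B(q,U))\longrightarrow H_2(\pi_0X_\bullet)\longrightarrow0\,.
\]
The map to $BU$ splits the first arrow, so
\begin{equation}\label{eq:pi2}
\pi_2(B(q,U))\cong\Z\oplus H_2(\pi_0X_\bullet)\,.
\end{equation}
We construct cocycles on the simplicial set $\pi_0X_\bullet$.

The subgroup $\Gamma^c$ of $F_k/\Gamma^q$ is central. On an irreducible representation of dimension $d$ it acts by scalars of determinant one, so through a character of order dividing $d$. For a representation $\rho$ of $F_2/\Gamma^q$ and $s\geq1$, let $V_s$ be the sum of the weight spaces of $\Gamma^c$ whose characters have order divisible by $2^s$. Then $2^s$ divides $\dim V_s$, and we define
\[
\varphi_s(\rho):=2^{-s}\dim V_s\in\Z/2\,.
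\]
This function is additive, and it vanishes if the image of $\rho$ has class less than $c$. It is locally constant, as only finitely many characters of $\Gamma^c$ occur in a given dimension. So it is a normalised $2$-cochain on $\pi_0X_\bullet$. We also write $\varphi_s(g,h)$ when $g,h$ are the images of the generators.

\begin{lemma}\label{lem:cocycle}
The cochain $\varphi_s$ is a cocycle.
\end{lemma}
\begin{proof}
By additivity it suffices to evaluate $\delta\varphi_s$ on an irreducible $\rho:F_3/\Gamma^q\to U(n)$. Twisting by a character does not change this value, so we may assume that $\det\rho=1$. The closure of the image has central identity component (see Corollary \ref{cor:compare}), which consists of scalars and is therefore trivial. So the image is a finite nilpotent group, and $\rho=\rho'\otimes\rho''$, where $\rho'$ is an irreducible representation of a $2$-group and $\rho''$ one of a group of odd order. The factor $\rho''$ has odd dimension and does not affect the values of $\varphi_s$.

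We may thus assume that the image is an irreducible $2$-group $P\leq U(n)$ with $n=2^r$. We have $\Gamma^cP\subset\mu_n$. For $g,h\in P$, the value $\varphi_s(g,h)$ is $2^{r-s}$ if $2^s$ divides the order of $\Gamma^c\langle g,h\rangle$, and zero otherwise. So $\varphi_s$ vanishes on $P\times P$ unless $r=s$ and $\Gamma^cP=\mu_n$. In this remaining case, $\varphi_s(g,h)=1$ exactly when $\Gamma^c\langle g,h\rangle=\mu_n$.

Since $\mu_n$ is a cyclic $2$-group, it is generated by a single commutator $[v,t]$ with $v\in\Gamma^{c-1}P$ and $t\in P$. The spectrum of $v$ is then invariant under $\mu_n$. So $v$ has $n$ distinct eigenvalues, and its centraliser $M\leq P$ is abelian. This centraliser is the kernel of the homomorphism $[v,-]:P\to\mu_n$. Thus $M\supset\Gamma^2P$, and each $g\in P$ lies in $Mt^{\alpha(g)}$ for a unique $\alpha(g)\in\Z/n$.

The left-normed $c$-fold commutator on $P$ is multiplicative in each variable. It is trivial if its first two entries, or any later entry, lie in $M$. With $\omega(g,h):=[g,h,t,\dots,t]$ it follows that
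\[
[g_1,\dots,g_c]=\omega(g_1,g_2)^{\alpha(g_3)\cdots\alpha(g_c)}\,,
\]
and that $\omega(g,h)$ is a square in $\mu_n$ if $\alpha(g)$ and $\alpha(h)$ are both even. Consequently $\Gamma^c\langle g,h\rangle=\mu_n$ if and only if $\omega(g,h)$ is not a square. So on $P\times P$ the cochain $\varphi_s$ is the reduction of $\omega$ modulo squares. It is multiplicative in each variable, and hence a cocycle.
\end{proof}

\begin{theorem}\label{thm:torsion}
For $3\leq q<\infty$ the cokernel of $\pi_2(B(q-1,U))\to\pi_2(B(q,U))$ surjects onto $\bigoplus_{s\geq 1}\Z/2$. Moreover,
\[
\pi_2(B(3,U))\cong\Z\oplus\bigoplus_{p\ \mathrm{prime}}\ \bigoplus_{r\geq 1}\Z/p\,.
\]
\end{theorem}
\begin{proof}
By (\ref{eq:pi2}) and Lemma \ref{lem:cocycle}, the $\varphi_s$ define a homomorphism $\pi_2(B(q,U))\to\bigoplus_s\Z/2$ which vanishes on the image of $\pi_2(B(q-1,U))$. We show that it is onto.

Let $n=2^r$, let $t\in U(n)$ be the cyclic shift, and let $D\leq SU(n)$ be the diagonal torus. The endomorphism $d\mapsto[d,t]$ of $D$ has finite kernel, so it is surjective. Choose $d_1,\dots,d_c\in D$ with $d_c=e^{2\pi i/n}\cdot\mathrm{id}$ and $[d_j,t]=d_{j+1}$. Then $\Gamma^j\langle d_1,t\rangle=\langle d_j,\dots,d_c\rangle$ for $2\leq j\leq c$. So $(d_1,t)\in X_2$, and $\varphi_s(d_1,t)$ is non-zero exactly for $s=r$. This simplex is a normalised cycle because $\pi_0X_1$ is a point. The first claim follows.

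Now let $q=3$. The central character of an irreducible representation of $F_k/\Gamma^3$ on $\Gamma^2$ is an alternating form $\omega$ on $\Z^k$ with values in $\Q/\Z$. By the Stone--von Neumann theorem every such form occurs, and the irreducible representations with form $\omega$ make up a single orbit under twisting by characters (compare \cite{AC}). Their dimension is the square root of the index of the radical of $\omega$. For $k\leq3$ this is the order of $\omega$.

Thus $\pi_0X_k$ is the free commutative monoid on the non-zero forms. The simplicial monoid $\pi_0X_\bullet$ is trivial in degrees $\leq1$. So it is equivalent to its degreewise group completion, and $H_2(\pi_0X_\bullet)$ is the cokernel of $\sum(-1)^id_i$ from degree three to degree two.

This cokernel has generators $e_a$ for $a\in\Q/\Z$, with $e_0=0$. For $na=0$ put $f_n(a)=(n/\operatorname{ord}a)\,e_a$. The form on $\Z^3$ with $\omega_{12}=a$, $\omega_{13}=b$, $\omega_{23}=d$ and $n\omega=0$ gives the relation
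\[
f_n(d)-f_n(b+d)+f_n(a+b)-f_n(a)=0\,.
\]
These relations say precisely that each $f_n$ is a homomorphism. In terms of $\epsilon_n:=e_{1/n}$, the group therefore has the presentation
\[
\langle\,\epsilon_n,\ n\geq1\mid\epsilon_1=0,\ m\epsilon_{mn}=m\epsilon_n\text{ for all }m,n\,\rangle\,.
\]
It follows that $n\epsilon_n=0$, that $p\epsilon_{p^r}=0$, and that $\epsilon_n=\sum\epsilon_{p^r}$, summed over the prime powers exactly dividing $n$. Conversely, these identities imply the relations. So $H_2(\pi_0X_\bullet)$ has one summand $\Z/p$ for each prime power $p^r>1$, and (\ref{eq:pi2}) completes the proof.
\end{proof}

\end{document}
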